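\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
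\DeclareMathOperator{\Mat}{Mat}
\numberwithin{equation}{section}

\begin{document}

\title{Ulrich bundles of bounded rank on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth hypersurfaces in $\PP^6$ of every degree that carry an
Ulrich bundle whose rank does not depend on the degree. Pfaffians give such
hypersurfaces only up to $\PP^5$. We also continue the series of determinants
and Pfaffians by two exceptional terms: in every even degree there are smooth
hypersurfaces in $\PP^7$ and in $\PP^9$ whose equation, raised to the power $6$
and $12$ respectively, is the determinant of a matrix of quadrics. The equations
come from principal bundles of type $E_6$ and $E_7$ on the projective line.
\end{abstract}

\maketitle

\section*{Introduction}

Ulrich modules first appeared in \cite{Ulr84}, and their geometric study began
with \cite{ESW03}. Two problems have guided the subject since then: which
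projective varieties carry an Ulrich bundle, and how the least rank of such a
bundle compares with the dimension of the variety. Both are raised, for instance,
in \cite{FLCPL18}, where bundles of rank one and two are built on threefold
scrolls. Anghel \cite{Ang26} has recently shown that existence can fail. For
smooth hypersurfaces it holds by \cite{HUB91}, so that only the rank is in
question. The least rank is called the \emph{Ulrich complexity} \cite{BES17}.

Let $X=\{f=0\}\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$. An Ulrich
bundle of rank $r$ on $X$ is a vector bundle $\cE$ on $X$ with a resolution
$$
0\to\cO_{\PP^{n+1}}(-1)^{rd}\to\cO_{\PP^{n+1}}^{rd}\to\cE\to 0,
$$
and it expresses $f^r$ as a determinant of linear forms. For $d\ge2$, the
conjecture of Buchweitz, Greuel and Schreyer \cite{BGS87} predicts
$r\ge 2^{\lfloor (n-1)/2\rfloor}$. Lower bounds have been proved in
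\cite{BES17,LR26,LRT26,DRV26}, and for fixed $n$ all of them stay bounded as $d$
grows. On a \emph{general} hypersurface of dimension $n\ge2$, on the other hand,
the Ulrich complexity tends to infinity with $d$, because a count of parameters
gives $(n+2)r^2d^2\ge\binom{n+1+d}{d}$. The ranks produced by \cite{HUB91} grow
with $d$ as well, even on Fermat hypersurfaces. One is thus led to ask whether a
large degree forces a large rank on \emph{every} smooth hypersurface of dimension
$n$.

For $n\le4$ the answer is no. Linear determinants give smooth hypersurfaces of
every degree with $r=1$ when $n\le2$, and linear Pfaffians give $r=2$ when
$n\le4$, see \cite{Bea00}. Beyond these dimensions both constructions produce
singular hypersurfaces, and in fact $r\ge4$ as soon as $n\ge5$ and $d\ge2$
\cite{LR26}. Exceptional groups are known to provide substitutes in certain fixed
degrees. For cubics, Iliev and Manivel \cite{IM14} replace the Pfaffian by the
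Cartan cubic, see also \cite{Man18,KS20}. Matrix factorizations of the
Freudenthal quartics and of other invariants are found in \cite{Abu17,AM19}. As
far as we know, no construction in unbounded degree was available for any
$n\ge5$.

In this paper we give such a construction. Our results are the following.

\begin{thm}\label{main}
Let $d$ be a positive integer.
\begin{enumerate}
\item There is a smooth hypersurface of degree $d$ in $\PP^6$ that carries an
Ulrich bundle of rank $4608$ (Theorem \ref{fivefolds}).
\item Let $d$ be even and $1\le n\le8$. Set $r=6$ if $n\le6$ and $r=12$ if
$n=7,8$. Then there is a smooth hypersurface $X=\{f=0\}\subset\PP^{n+1}$ of degree
$d$ with a vector bundle $\cE$ of rank $r$ sitting in an exact sequence
$$
0\to\cO_{\PP^{n+1}}(-2)^{rd/2}\to\cO_{\PP^{n+1}}^{rd/2}\to\cE\to0
$$
(Theorem \ref{quadratic}). If $n=5,6$ and $12$ divides $d$, no smooth
hypersurface has such a bundle of smaller rank (Proposition \ref{sharp}).
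\item The hypersurface in $(2)$ carries an Ulrich bundle of rank $r\,(n+1)!$ with
respect to $\cO_X(2)$ (Corollary \ref{veronese}), and $f^{2^nr}$ is the
determinant of a matrix of linear forms (Proposition \ref{linear}).
\end{enumerate}
\end{thm}

Item $(1)$ answers the question above in the first dimension that Pfaffians do
not reach. We have not tried to optimize the number $4608$. For $6\le n\le8$ we
obtain only the two weaker statements of item $(3)$, and for $n\ge9$ we obtain
nothing.

Let us describe the idea. In a versal family of principal $G$-bundles on $\PP^1$,
the nontrivial bundles form a divisor $\Theta$. It is well known that the
determinant of cohomology of a representation vanishes along $\Theta$ to an order
given by the Dynkin index, see \cite{KNR94,LS97,Fal03}. For the smallest
representations of the groups of type $A,D,E_6,E_7$ this order is $1,2,6,12$. The
same numbers occur as exponents of Prym--Tyurin varieties in Kanev's work
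\cite{Kan89}, to which our construction is analogous. We use two further facts.
First, $\Theta$ is smooth outside a subset of codimension $4,6,8,10$,
respectively. Second, there are arbitrarily large versal families whose base is a
graded vector space and whose cohomology is computed by a square matrix with all
entries of degree two. Enlarging the family raises the degree of $\Theta$, but it
changes neither the order of vanishing nor the bound on the singular locus.

The paper is organized as follows. Section \ref{prelim} contains the background
on Ulrich bundles and on $G$-bundles over $\PP^1$. In Section \ref{generalities}
we write down the families and the matrices, for any simply laced group. Section
\ref{sixeight} treats hypersurfaces of dimension at most eight. In Section
\ref{five} we pass from quadrics to linear forms in dimension five, by means of a
group of sign changes inside $E_7$. Finally, Section \ref{determinants} deals with
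linear determinants.

\section{Notation and Preliminaries}\label{prelim}

The ground field is $\CC$. The empty set has infinite codimension. A sheaf is
\emph{acyclic} if all its cohomology groups vanish.

\begin{dfn}
Let $Z$ be a smooth projective variety and $L$ a very ample line bundle on $Z$. A
vector bundle $\cU$ on $Z$ is \emph{Ulrich} with respect to $L$ if
$\cU\otimes L^{-j}$ is acyclic for $1\le j\le\dim Z$. For a hypersurface,
$L=\cO(1)$ unless otherwise stated.
\end{dfn}

The Ulrich bundles on $(\PP^m,\cO(1))$ are the trivial ones
\cite[Prop.~2.1]{ESW03}. We will also use the following well known facts, cf.\
\cite{ESW03,Bea18}.

\begin{lem}\label{ulrichfacts}
\begin{itemize}
\item[(i)] Let $X=\{f=0\}\subset\PP^{n+1}$ be smooth of degree $d$, with $n\ge1$.
Let $A$ and $B$ be square matrices of forms of size $rd$ such that $A$ is linear
and $AB=f\cdot I$. Then $\coker A$ is an Ulrich bundle of rank $r$ on $X$.
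\item[(ii)] Let $\pi:(\PP^1)^m\to\PP^m$ be the quotient by the symmetric group.
Then $\pi_*\cO(1,3,\dots,2m-1)$ is an Ulrich bundle of rank $m!$ with respect to
$\cO_{\PP^m}(2)$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the cokernel is an $\cO_X$-module of projective dimension one over
$\cO_{\PP^{n+1}}$, so it is locally free on $X$. Its rank and the vanishings are
read off from the resolution. In (ii), the map $\pi$ is finite and flat of degree
$m!$, and $\pi^*\cO(1)=\cO(1,\dots,1)$. After twisting by $\pi^*\cO(-2j)$, the
$j$-th degree equals $-1$.
\end{proof}

Let $\BB$ be a positively graded vector space and let $F\ne0$ be a weighted
homogeneous polynomial of positive degree on $\BB$. We denote by
$\Crit F\subset\{F=0\}$ the set where $dF$ vanishes.

\begin{lem}\label{crit}
\begin{itemize}
\item[(i)] If $\BB'\subset\BB$ is a graded subspace on which $F$ is not zero, then
$$\codim_{\BB}\Crit F\ge\codim_{\BB'}\Crit(F|_{\BB'}).$$
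\item[(ii)] Let $T$ be a smooth variety on which $\CC^*$ acts with finite
stabilizers, and let $\Gamma$ be a finite dimensional vector space of
$\CC^*$-equivariant morphisms $T\to\BB$. Assume that the evaluation
$\Gamma\to\BB$ is surjective at every point of $T$, and that
$\dim T\le\codim\Crit F$. Then, for general $\gamma\in\Gamma$, the image of
$\gamma$ misses $\Crit F$, and $d(F\circ\gamma)\ne0$ at every zero of
$F\circ\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every component of $\Crit F$ is a cone, so it meets $\BB'$. The intersection
lies in $\Crit(F|_{\BB'})$, and its codimension in $\BB'$ is at most the
codimension of the component in $\BB$.

(ii) The evaluation $\Gamma\times T\to\BB$ is a smooth morphism. Hence
$\gamma^{-1}(\Crit F)$ is finite for general $\gamma$. It is also stable under
$\CC^*$, so it is empty. The preimage in $\Gamma\times T$ of
$\{F=0\}\setminus\Crit F$ is a smooth divisor, and generic smoothness of its
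projection to $\Gamma$ gives the last assertion.
\end{proof}

Let $G$ be a simply connected simple group of simply laced type, with Lie algebra
$\fg$, root system $\Phi$ and root lattice $Q$. We normalize the scalar product so
that $(\alpha,\alpha)=2$ for all roots, and we identify $Q$ with the lattice of
cocharacters. If $P$ is a principal $G$-bundle and $V$ a representation, $P(V)$ is
the associated vector bundle. Each $\lambda\in Q$ defines a $G$-bundle $P_\lambda$
on $\PP^1$, and $P_\lambda(V)=\bigoplus_\mu\cO((\mu,\lambda))$, the sum running
over the weights of $V$ with multiplicities. In particular
$$
c(\lambda):=h^1(P_\lambda(\fg))=\sum_{\alpha\in\Phi}\max\{(\alpha,\lambda)-1,\,0\}.
$$
Thus $c(0)=0$, and $c(\lambda)=1$ if $\lambda$ is a root.

\begin{prop}[\cite{Gro57}, \cite{Ram83}; see also \cite{AB83}]\label{strata}
\begin{itemize}
\item[(i)] Every $G$-bundle on $\PP^1$ is isomorphic to $P_\lambda$ for some
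$\lambda\in Q$, called its \emph{type}, which is unique up to the Weyl group.
\item[(ii)] Let $(P_s)_{s\in S}$ be a family of $G$-bundles on $\PP^1$ over a
smooth variety $S$, and assume that the Kodaira--Spencer map
$\kappa_s:T_sS\to H^1(P_s(\fg))$ is surjective for every $s$. Then only finitely
many types occur. The set $S_\lambda$ of points of type $\lambda$ is locally
closed and smooth of pure codimension $c(\lambda)$, and
$T_sS_\lambda=\ker\kappa_s$ for $s\in S_\lambda$.
\end{itemize}
\end{prop}

In the language of stacks, the hypothesis of (ii) says that $S$ is smooth over the
stack of $G$-bundles, and $S_\lambda$ is the preimage of the locally closed
substack $B\mathrm{Aut}(P_\lambda)$.

\begin{lem}\label{roots}
Define $c_G$ by the table
$$
\begin{array}{c|ccccc}
G & A_1 & A_2 & D_m\ (m\ge4) & E_6 & E_7\\ \hline
c_G & 3 & 4 & 6 & 8 & 10
\end{array}
$$
If $\lambda\in Q$ is neither zero nor a root, then $c(\lambda)\ge c_G$. In types
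$D_m$, $E_6$ and $E_7$, equality implies $(\lambda,\lambda)=4$. In types $E_6$ and
$E_7$, the vectors with $(\lambda,\lambda)=4$ form one orbit of the Weyl group and
satisfy $c(\lambda)=c_G$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{descent}
c(\lambda-\alpha)<c(\lambda)\quad\text{whenever $\alpha\in\Phi$ and
$(\alpha,\lambda)\ge2$.}
\end{equation}
Indeed, $\lambda-\alpha$ lies on the segment from $\lambda$ to its reflection
$s_\alpha\lambda$. The terms of $c$ indexed by the roots other than $\pm\alpha$
add up to a convex $s_\alpha$-invariant function, so their sum does not increase.
The sum of the two remaining terms decreases strictly.

A nonzero element of $Q$ is not minuscule, so a root as in \eqref{descent} exists
for every $\lambda\ne0$, and $\lambda-\alpha$ is shorter than $\lambda$. Starting
from the given $\lambda$, we repeat this step and stop just before reaching a
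root. We arrive at a sum of two roots $\mu=\alpha+\gamma$ with
$(\alpha,\gamma)\ge0$. In type $A_1$ this gives $c(\mu)=3$, and in type $A_2$ it
gives $c(\mu)=4$ or $5$.

In the other types we can continue. If $\gamma=\alpha$, subtracting a root
$\delta$ with $(\delta,\alpha)=1$ leads to the case $(\alpha,\gamma)=1$. If
$(\alpha,\gamma)=1$, then $\alpha$ and $\gamma$ lie in a subsystem of type $A_3$,
which contains a root $\delta$ with $(\delta,\alpha)=(\delta,\gamma)=1$, and
$\mu-\delta$ has square $4$. So the minimum of $c$ is attained only at vectors of
square $4$.

If $(\lambda,\lambda)=4$, then $c(\lambda)$ is the number of roots $\delta$ with
$(\delta,\lambda)=2$, that is, the number of ordered pairs of orthogonal roots with
sum $\lambda$. In type $D_m$ this number is $6$ for
$\lambda=\pm e_i\pm e_j\pm e_k\pm e_l$ and $2m-2$ for $\lambda=\pm2e_i$. In types
$E_6$ and $E_7$ there are $270$ and $756$ vectors of square $4$, forming one orbit
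\cite[Ch.~4]{CS99}. There are $72$ and $126$ roots, each orthogonal to $30$ and
$60$ roots. We get $c(\lambda)=72\cdot30/270=8$ and
$c(\lambda)=126\cdot60/756=10$.
\end{proof}

\section{Generalities}\label{generalities}

Let $G$ be one of the groups of Lemma \ref{roots} and fix a root $\theta$. As a
cocharacter, $\theta$ defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, in
which $\fg_{\pm2}$ is spanned by a root vector $e_{\pm\theta}$. Let $V$ be a
nontrivial representation on which $\theta$ has weights in $\{-1,0,1\}$, and write
$$
V=V_{-1}\oplus V_0\oplus V_1,\qquad r=\dim V_1.
$$
The maps $e_{\pm\theta}:V_{\mp1}\to V_{\pm1}$ are isomorphisms. The
$27$-dimensional representation of $E_6$ is of this kind, with $27=6+15+6$, and so
is the $56$-dimensional representation of $E_7$, with $56=12+32+12$.

Fix an integer $k\ge1$ and let $z$ be a coordinate on $\PP^1$. For $j=1,2$ let
$C_j$ be the span of the monomials $z^{-i}$ with $0<i<jk$. These monomials
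represent a basis of $H^1(\cO(-jk))$. We consider the graded vector space
$$
\Aa_G=\Aa_1\oplus\Aa_2,\qquad \Aa_j=\fg_j\otimes C_j\ \text{ in degree $j$.}
$$
For $p=(p_1,p_2)\in\Aa_G$ let $P_p$ be the $G$-bundle on $\PP^1$ with transition
function $g_p=\theta(z^k)\exp(p_1+p_2)$. Our convention is that a section of
$P_p(V)$ is an element $v\in V[z]$ with $g_pv\in V[z^{-1}]$. Thus $P_p(V)$ has a
filtration with quotients $V_j\otimes\cO(-jk)$, and similarly for $P_p(\fg)$.

\begin{lem}\label{versal}
The Kodaira--Spencer map $\kappa_p:\Aa_G\to H^1(P_p(\fg))$ is surjective for every
$p\in\Aa_G$.
\end{lem}

\begin{proof}
The Lie algebra $\fn=\fg_1\oplus\fg_2$ is two-step nilpotent. Hence $\kappa_p(y)$
is the class of the \v{C}ech cocycle
\begin{equation}\label{cocycle}
g_p^{-1}\,dg_p(y)=y-\tfrac12[p,y]\in\fn[z,z^{-1}].
\end{equation}
Let $\cN\subset P_p(\fg)$ be the subbundle defined by $\fn$. The quotient
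$P_p(\fg)/\cN$ is filtered by sums of $\cO$, $\cO(k)$ and $\cO(2k)$, so
$H^1(\cN)\to H^1(P_p(\fg))$ is onto. Furthermore, there is an exact sequence
$$
\fg_2\otimes H^1(\cO(-2k))\to H^1(\cN)\to\fg_1\otimes H^1(\cO(-k)).
$$
By \eqref{cocycle}, the vectors $y\in\Aa_2$ give the image of the first term, and
the vectors $y\in\Aa_1$ map onto the last term.
\end{proof}

Next we compute the cohomology of $P_p(V)(-1)$. Its \v{C}ech complex reduces to
\begin{equation}\label{cech}
V[z]\longrightarrow V[z,z^{-1}]\Big/\bigoplus_j z^{-jk-1}V_j[z^{-1}]
\cong z^kV_{-1}[z]\oplus V_0[z]\oplus z^{-k}V_1[z],
\end{equation}
where $v$ is sent to $\exp(p_1+p_2)v$. This map is triangular with respect to the
grading of $V$, and its diagonal blocks do not depend on $p$. The first block is
surjective with kernel $V_{-1}\otimes\langle1,z,\dots,z^{k-1}\rangle$, the second
is the identity, and the third is injective with cokernel
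$V_1\otimes\langle z^{-1},\dots,z^{-k}\rangle$. After eliminating the invertible
parts, we are left with the square matrix of size $rk$
\begin{equation}\label{matrix}
\begin{gathered}
M(p):V_{-1}\otimes\langle1,z,\dots,z^{k-1}\rangle\longrightarrow
V_1\otimes\langle z^{-1},\dots,z^{-k}\rangle,\\
M(p)v=\Big[\,p_2v+\tfrac12p_1^2v-p_1(p_1v)_+\Big].
\end{gathered}
\end{equation}
Here $(\ )_+$ is the polynomial part of a Laurent polynomial, and $[\ ]$ keeps the
terms in $z^{-1},\dots,z^{-k}$. The elimination is polynomial in $p$. Therefore
$M$ computes the cohomology of the family $P_p(V)(-1)$, compatibly with base
change. All entries of $M$ are weighted homogeneous of degree $2$, and $M(p)$ is
invertible at the point $p=e_\theta z^{-k}$ of $\Aa_2$.

\begin{thm}\label{tau}
There is a weighted homogeneous polynomial $\tau_G$ of degree $2k$ on $\Aa_G$ with
the following properties.
\begin{itemize}
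\item[(i)] $\det M=\tau_G^{\,r}$, and the matrix $N=\tau_GM^{-1}$ has polynomial
entries.
\item[(ii)] If $p\in\Crit\tau_G$, the type of $P_p$ is neither zero nor a root. In
particular $\codim\Crit\tau_G\ge c_G$.
\item[(iii)] $\tau_G$ is invariant under every element of $G$ that commutes with
the cocharacter $\theta$ and fixes $e_\theta$.
\end{itemize}
\end{thm}

\begin{proof}
We have $H^0(P_\lambda(V)(-1))=0$ if and only if $\lambda=0$. So the hypersurface
$\Theta=\{\det M=0\}$ is the locus of nontrivial bundles. Let $\tau_G$ be a reduced
equation of $\Theta$, and let $\Theta^\circ\subset\Theta$ be the set of points
whose type is a root. By Lemma \ref{roots}, this set is defined in $\Theta$ by the
open condition $h^1(P_p(\fg))\le1$. By Lemma \ref{versal}, Proposition
\ref{strata} and Lemma \ref{roots}, it is smooth of codimension one, while
$\Theta\setminus\Theta^\circ$ has codimension at least $c_G\ge3$ in $\Aa_G$. This
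proves (ii), and shows that $\Theta^\circ$ is dense in $\Theta$.

Let $p\in\Theta^\circ$. All roots are conjugate, so $P_p\cong P_\theta$, and
$$
\ker M(p)\cong V_1\otimes H^0(\cO),\qquad
\coker M(p)\cong V_{-1}\otimes H^1(\cO(-2)),
$$
while $H^1(P_p(\fg))\cong\fg_{-2}\otimes H^1(\cO(-2))$. In particular $M(p)$ has
corank $r$. Choose $y\in\Aa_G$ with $\kappa_p(y)\ne0$. This vector is transversal
to $\Theta^\circ$. The derivative of $M$ along $y$ induces a map
$\ker M(p)\to\coker M(p)$, which measures the obstruction to extending a section to
first order. Up to sign, it is therefore the cup product with $\kappa_p(y)$. This
is a nonzero multiple of $e_{-\theta}:V_1\to V_{-1}$, hence an isomorphism. It
follows that $\det M$ vanishes to order exactly $r$ along each component of
$\Theta$. After rescaling $\tau_G$ we get $\det M=\tau_G^{\,r}$, and so
$\deg\tau_G=2k$.

Over the local ring of a component of $\Theta$, the Smith normal form of $M$ has
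$r$ entries that are not units, and their product has valuation $r$. Each of them
thus has valuation one. Consequently $\tau_GM^{-1}$ is regular in codimension one,
hence polynomial. This proves (i).

Finally, an element as in (iii) acts linearly on $\Aa_G$ and does not change the
isomorphism class of $P_p$. So it multiplies $\tau_G$ by a constant. It fixes the
point $e_\theta z^{-k}\notin\Theta$, so the constant is $1$.
\end{proof}

\begin{rmk}\label{restriction}
Let $\Phi'\subset\Phi$ be a closed subsystem containing $\theta$, of one of the
types of Lemma \ref{roots}, and let $G'\to G$ be the corresponding simply
connected group. Then $\Aa_{G'}$ is a graded subspace of $\Aa_G$. The restriction
of $M$ to it is the matrix attached to the representation $V$ of $G'$, and $r$ is
unchanged. By Theorem \ref{tau}(i), we may take $\tau_{G'}=\tau_G|_{\Aa_{G'}}$.
\end{rmk}

\begin{rmk}
For $G=SL_2$ and $V=\CC^2$, the matrix $M$ is the generic Hankel matrix of size
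$k$. For arbitrary $G$ and $k=2$, write $p_1=\xi z^{-1}$ and
$p_2=e_\theta(t_1z^{-1}+t_2z^{-2}+t_3z^{-3})$, and identify $V_{-1}$ with $V_1$
through $e_\theta$. Then
$$
M=\begin{pmatrix}t_1&t_2-\mu(\xi)\\ t_2+\mu(\xi)&t_3\end{pmatrix},
\qquad\mu(\xi)=\tfrac12\,\xi^2|_{V_{-1}}.
$$
In this case Theorem \ref{tau}(i) reflects the known fact that $\mu(\xi)^2$ is a
scalar matrix, given by the Freudenthal quartic \cite{Abu17}.
\end{rmk}

\section{Hypersurfaces of dimension at most eight}\label{sixeight}

The construction works in any ambient variety of small enough dimension.

\begin{thm}\label{quadratic}
Let $Z$ be a smooth projective variety with $2\le\dim Z\le9$ and let $A$ be a very
ample line bundle on $Z$. Set $r=6$ if $\dim Z\le7$ and $r=12$ otherwise. Then for
every $k\ge1$ there are a smooth divisor $X\in|A^{2k}|$ and a vector bundle $\cE$
of rank $r$ on $X$ with an exact sequence
\begin{equation}\label{resolution}
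0\to(A^{-2})^{\oplus rk}\to\cO_Z^{\oplus rk}\to\cE\to0.
\end{equation}
\end{thm}

\begin{proof}
Take $G=E_6$ with its $27$-dimensional representation if $\dim Z\le7$, and $G=E_7$
with its $56$-dimensional representation otherwise. Let $T$ be the complement of
the zero section in the total space of $A^{-1}$, so that $\dim T\le c_G$. The
elements of
$$
\Gamma=\Aa_1\otimes H^0(A)\ \oplus\ \Aa_2\otimes H^0(A^2)
$$
are equivariant maps $T\to\Aa_G$, and the evaluation is surjective at every point
because $A$ is globally generated. Let $\gamma\in\Gamma$ be general. By Theorem
\ref{tau}(ii) and Lemma \ref{crit}(ii), the section
$f=\tau_G\circ\gamma\in H^0(A^{2k})$ defines a smooth divisor $X$.

The matrix $M\circ\gamma$ has entries in $H^0(A^2)$ and determinant $f^r$. Its
cokernel $\cE$ therefore sits in \eqref{resolution}. Since
$(M\circ\gamma)(N\circ\gamma)=f\cdot I$, the sheaf $\cE$ is an $\cO_X$-module. It
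has projective dimension one over $\cO_Z$ and $X$ is smooth, so it is locally free
on $X$. Its rank is the order of vanishing of the determinant, which is $r$.
\end{proof}

\begin{corol}\label{veronese}
In the situation of Theorem \ref{quadratic}, let $\cU$ be an Ulrich bundle on $Z$
with respect to $A^2$. Then $\cE\otimes\cU$ is an Ulrich bundle of rank
$r\cdot\rk\cU$ on $X$ with respect to $A^2|_X$. In particular, if
$(Z,A)=(\PP^{n+1},\cO(1))$, then $X$ carries an Ulrich bundle of rank $r\,(n+1)!$
with respect to $\cO_X(2)$.
\end{corol}

\begin{proof}
Tensor \eqref{resolution} by $\cU\otimes A^{-2j}$, where $1\le j\le\dim Z-1$. The
first two terms become acyclic, hence so does the third. The last assertion follows
from Lemma \ref{ulrichfacts}(ii).
\end{proof}

The rank given by $E_6$ cannot be improved. This follows from an integrality
argument of the kind used for Ulrich bundles in \cite{KS20,DRV26}.

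\begin{prop}\label{sharp}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\ge5$ and degree
$2k$, where $6$ divides $k$. If a vector bundle $\cE$ of rank $r$ on $X$ has a
resolution $0\to\cO(-2)^{rk}\to\cO^{rk}\to\cE\to0$ on $\PP^{n+1}$, then $6$ divides
$r$.
\end{prop}

\begin{proof}
Let $h$ be the hyperplane class. By the Lefschetz theorem,
$H^{2i}(X,\ZZ)=\ZZ h^i$ for $i\le2$. In these degrees the
Grothendieck--Riemann--Roch theorem gives
$$
\ch(\cE)=rk\,\frac{1-e^{-2h}}{1-e^{-2kh}}
=r+r(k-1)h+\frac{r(k-1)(k-2)}{3}h^2+\cdots.
$$
Hence
$$
c_2(\cE)=\Big(\frac{r^2(k-1)^2}{2}-\frac{r(k-1)(k-2)}{3}\Big)h^2.
$$
The coefficient is an integer, so both fractions are integers. Since $6$ divides
$k$, both $2$ and $3$ divide $r$.
\end{proof}

\section{Fivefolds}\label{five}

We now look for Ulrich bundles with respect to $\cO(1)$. To turn $M$ into a linear
matrix we substitute linear forms for the coordinates of $\Aa_2$ and square roots
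of linear forms for those of $\Aa_1$. The result of substituting in $\tau_G$ must
not depend on the signs of the square roots. This forces us to use only a subspace
of $\Aa_1$. The family is then no longer known to be versal, and the main point is
to bound the singular locus in spite of this.

Throughout this section $G=E_7$, $\dim V=56$, $r=12$ and $\tau=\tau_G$. Let
$e_1,\dots,e_6$ be orthonormal vectors and let $\eta$ be orthogonal to them, with
$(\eta,\eta)=2$. The roots of $E_7$ are
$$
\pm e_i\pm e_j,\qquad\pm\eta,\qquad\tfrac12(\pm e_1\pm\dots\pm e_6)\pm\tfrac12\eta,
$$
with an even number of minus signs inside the parentheses. Accordingly,
\begin{equation}\label{branching}
\fg=\fh\oplus\mathfrak{sl}_2\oplus\fm^+\oplus\fm^-.
\end{equation}
Here $\fh$ is the Lie algebra of a simply connected group $H$ of type $D_6$, which
centralizes the summand $\mathfrak{sl}_2$ with roots $\pm\eta$. The spaces
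$\fm^\pm$ have weight $\pm1$ for the cocharacter $\eta$, and they are isomorphic
half-spin representations of $H$.

We take $\theta=e_1+e_2$, and we consider the two roots
$$
\beta^\pm=\tfrac12(e_1+e_2)\pm\tfrac12(e_3+e_4+e_5+e_6+\eta),
$$
whose sum is $\theta$. For $1\le i\le4$ let $\fa_i\subset\fg_1$ be the sum of the
root spaces of $e_1\pm e_{i+2}$ and $e_2\pm e_{i+2}$. Let $\fa_5\subset\fg_1$ be
the sum of the root spaces of $\beta^\pm$. For $J\subset\{1,\dots,5\}$ we set
$$
\BB_J=\Big(\bigoplus_{i\in J}\fa_i\otimes C_1\Big)\oplus\Aa_2\subset\Aa_G,
\qquad F_J=\tau|_{\BB_J},
$$
and we write $\BB$ and $F$ when $J=\{1,\dots,5\}$. Note that
$\BB_{\{1,2,3,4\}}=\Aa_H$.

\begin{lem}\label{signs}
For each $i$, the polynomial $F$ is invariant under the change of sign of the
summand $\fa_i\otimes C_1$.
\end{lem}

\begin{proof}
Let $m_1,\dots,m_5$ be integers. The vectors $e_1,\dots,e_6,\beta^+$ are linearly
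independent, so there is a real vector $y$ with
$$
(y,e_1)=(y,e_2)=0,\qquad(y,e_{i+2})=m_i\ \ (1\le i\le4),\qquad(y,\beta^+)=m_5.
$$
Then $(y,\beta^-)=-m_5$. The element $\exp(\pi\sqrt{-1}\,y)$ of the maximal torus
fixes $e_\theta$ and acts on $\fa_i$ by $(-1)^{m_i}$. Now apply Theorem
\ref{tau}(iii).
\end{proof}

The subgroup $H$ only gives $\codim\Crit F\ge6$, as Pfaffians do. The next
proposition shows that the two roots $\beta^\pm$ improve this bound.

\begin{prop}\label{seven}
We have $\codim_{\BB}\Crit F\ge7$.
\end{prop}

\begin{proof}
Put $\fm_1^\pm=\fm^\pm\cap\fg_1$ and $\Aa^\pm=\fm^\pm_1\otimes C_1$. Let
$v^\pm\in\fm_1^\pm$ be root vectors for $\beta^\pm$, and put
$W^\pm=v^\pm\otimes C_1$. Then
$$
\Aa_G=\Aa_H\oplus\Aa^+\oplus\Aa^-,\qquad\BB=\Aa_H\oplus W^+\oplus W^-.
$$
We write points as $(p,a,b)$. By Theorem \ref{tau}(iii), $\tau$ is invariant under
the cocharacter $\eta$. So each of its monomials has the same degree in $a$ as in
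$b$, and
\begin{equation}\label{expansion}
\tau(p,a,b)=\tau_H(p)+q_p(a,b)+(\text{terms of degree at least $2$ in both $a$
and $b$}),
\end{equation}
where $q_p$ is a bilinear form on $\Aa^+\times\Aa^-$.

Suppose that $\Crit F$ has a component $\Sigma$ of codimension at most $6$. We
reach a contradiction in three steps.

\smallskip
\emph{Step 1: there is a component $Y$ of $\Crit\tau_H$, of codimension $6$ in
$\Aa_H$, such that $q_p(W^+,W^-)=0$ for all $p\in Y$.}

The cone $\Sigma$ meets the subspace $\Aa_H\oplus W^+$, and a component of the
intersection has codimension at most $6$ in that subspace. By \eqref{expansion},
this component lies in $\Crit\tau_H\times W^+$. Since $\codim\Crit\tau_H\ge6$, it
equals $Y\times W^+$ for a component $Y$ of codimension $6$. The derivative of $F$
at $(p,a,0)$ in the direction $b\in W^-$ is $q_p(a,b)$, and it vanishes for all
$(p,a)\in Y\times W^+$.

\smallskip
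\emph{Step 2: $q_p=0$ for all $p\in Y$.}

Let $L\subset H$ be the connected subgroup of type $D_4$ with roots
$\pm e_i\pm e_j$, $3\le i<j\le6$. By Theorem \ref{tau}(iii) it preserves $\tau$,
and since it is connected it preserves $Y$. By Step 1,
$$
q_p(gv^+\otimes u,\ gv^-\otimes u')=0\qquad\text{for all }p\in Y,\ g\in L,\
u,u'\in C_1.
$$
The $L$-modules $\fm_1^\pm$ are half-spin representations, hence irreducible. The
vector $v^+$ has the highest weight $\frac12(e_3+\dots+e_6)$, and $v^-$ has the
opposite, lowest weight. The tensor product of a highest and a lowest weight vector
generates the tensor product of two irreducible modules. So the vectors
$gv^+\otimes gv^-$ span $\fm_1^+\otimes\fm_1^-$, and $q_p=0$.

\smallskip
\emph{Step 3: $q_p\ne0$ for general $p\in Y$.}

Let $\lambda$ be the type of the $H$-bundle attached to a general point $p\in Y$.
It is neither zero nor a root by Theorem \ref{tau}(ii), and its stratum in $\Aa_H$
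has codimension at most $6$. By Lemma \ref{roots} for $H$, we have
$(\lambda,\lambda)=4$ and $h^1(P_p(\fh))=6$. By the same lemma for $G$, we have
$h^1(P_p(\fg))=10$. The summand $\mathfrak{sl}_2$ in \eqref{branching} gives a
trivial bundle, so $h^1(P_p(\fm^+))=h^1(P_p(\fm^-))=2$.

By \eqref{cocycle}, the map $\kappa_p$ sends $\Aa_H$, $\Aa^+$ and $\Aa^-$ into
$H^1(P_p(\fh))$, $H^1(P_p(\fm^+))$ and $H^1(P_p(\fm^-))$, respectively. It is
surjective by Lemma \ref{versal}, and therefore
\begin{equation}\label{nonzero}
\kappa_p(\Aa^+)\ne0.
\end{equation}
By semicontinuity, $h^1(P_{p'}(\fg))\le10$ for all $p'\in\Aa_G$ near $p$. By Lemma
\ref{roots} and Theorem \ref{tau}(ii), it follows that near $p$ the set
$\Crit\tau$ is contained in the stratum of type $\lambda$ of $\Aa_G$. The tangent
space to this stratum at $p$ is $\ker\kappa_p$. If $q_p$ were zero,
\eqref{expansion} would give $p+\Aa^+\subset\Crit\tau$, hence
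$\Aa^+\subset\ker\kappa_p$. This contradicts \eqref{nonzero}.

\smallskip
Steps 2 and 3 are incompatible, so $\Sigma$ does not exist.
\end{proof}

\begin{corol}\label{allstrata}
For every $J\subset\{1,\dots,5\}$ we have $\codim_{\BB_J}\Crit F_J\ge|J|+2$.
\end{corol}

\begin{proof}
The case $|J|=5$ is Proposition \ref{seven}. In the other cases, by Lemma
\ref{crit}(i), Remark \ref{restriction} and Theorem \ref{tau}(ii), it is enough to
find a group $G'$ with $\Aa_{G'}\subset\BB_J$ and $c_{G'}\ge|J|+2$.

If $J$ is empty, take the subsystem $\{\pm\theta\}$ of type $A_1$, for which
$c_{G'}=3$. Suppose that $|J|$ is $1$ or $2$, and let $i\in J$. The space $\fa_i$
contains the root spaces of two roots with sum $\theta$. They generate a subsystem
of type $A_2$, for which $c_{G'}=4$. If $|J|$ is $3$ or $4$, then $J$ contains two
indices $i<j\le4$. The subsystem of type $D_4$ on $e_1,e_2,e_{i+2},e_{j+2}$ has
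$\Aa_{G'}=\BB_{\{i,j\}}$ and $c_{G'}=6$.
\end{proof}

\begin{thm}\label{fivefolds}
For every $d\ge1$ there is a smooth hypersurface $X\subset\PP^6$ of degree $d$ that
carries an Ulrich bundle of rank $12\cdot384=4608$.
\end{thm}

\begin{proof}
Take $k=d$. Let $S=\CC[x_0,\dots,x_6]$, and adjoin square roots $w_1,\dots,w_5$ of
$x_1,\dots,x_5$. Let
$$
R=\CC[x_0,\ x_6,\ w_iw_j\ (1\le i\le j\le5)]\supset S,
$$
graded so that the listed generators have degree one. Choose general elements
$\xi_i\in\fa_i\otimes C_1$ and $t_j\in\Aa_2$, and set
$$
\gamma=\sum_{i=1}^5w_i\xi_i+\sum_{j=0}^6x_jt_j,\qquad f=F(\gamma).
$$
By Lemma \ref{signs}, $f$ is even in each $w_i$. So it belongs to $S$, and it is
homogeneous of degree $d$.

\smallskip
\emph{Claim: $X=\{f=0\}$ is smooth.}

For $J\subset\{1,\dots,5\}$ let $O_J\subset\CC^7\setminus\{0\}$ be the set where
$x_i\ne0$ for $i\in J$ and $x_i=0$ for $i\in\{1,\dots,5\}\setminus J$. Let
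$T_J\to O_J$ be the \'etale cover on which the functions $w_i$, $i\in J$, are
defined. It is smooth of dimension $|J|+2$. We let $\CC^*$ act on it with weight
one on the $w_i$ and weight two on the $x_j$. Then $\gamma$ restricts to an
equivariant map $T_J\to\BB_J$. At each point of $T_J$, all the $w_i$ with $i\in J$
and at least one $x_j$ are nonzero. So the value of $\gamma$ at that point runs
through all of $\BB_J$ as the $\xi_i$ and $t_j$ vary. By Corollary \ref{allstrata}
and Lemma \ref{crit}(ii), the differential of $f|_{O_J}$ does not vanish at any
zero of $f$ in $O_J$. The finitely many sets $O_J$ cover $\CC^7\setminus\{0\}$,
which proves the claim.

\smallskip
It remains to construct the bundle. The entries of $M$ and $N$ have even weighted
degree, so they only involve monomials of even degree in the coordinates of
$\Aa_1$. Hence $M(\gamma)$ and $N(\gamma)$ are matrices of size $12d$ over $R$. The
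entries of $M(\gamma)$ have degree one, and $M(\gamma)N(\gamma)=f\cdot I$.

Let $\cU$ be the bundle of Lemma \ref{ulrichfacts}(ii) on the space $\PP^4$ with
coordinates $w_1,\dots,w_5$. It has rank $24$. Let $\varphi:\PP^4\to\PP^4$ be the
finite map of degree $16$ given by $x_i=w_i^2$. Then $\varphi_*\cU$ is Ulrich with
respect to $\cO(1)$, so it is trivial of rank $384$. Consequently
$$
\Big(\bigoplus_{j\ge0}H^0(\cU(2j))\Big)\otimes\CC[x_0,x_6]
$$
is a graded $R$-module which is free over $S$, with a basis of $384$ elements of
degree zero. The action of $R$ in this basis is a homomorphism of graded
$S$-algebras $\rho:R\to\Mat_{384}(S)$. Apply $\rho$ to each entry of $M(\gamma)$
and $N(\gamma)$. We obtain matrices $A$ and $B$ over $S$, of size $4608\,d$, such
that $A$ is linear and $AB=f\cdot I$. By Lemma \ref{ulrichfacts}(i), $\coker A$ is
an Ulrich bundle of rank $4608$ on $X$.
\end{proof}

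\section{Linear determinants}\label{determinants}

In dimensions six to eight we do not obtain Ulrich bundles of bounded rank with
respect to $\cO(1)$. However, their classical consequence, that a bounded power of
the equation is a linear determinant, still holds.

\begin{prop}\label{linear}
Let $X=\{f=0\}\subset\PP^{n+1}$ be a smooth hypersurface of degree $2k$, with
$n\ge1$. Assume that $f^r$ is the determinant of a matrix $M$ of quadrics. Then
$f^{2^nr}$ is the determinant of a matrix of linear forms. In particular, this
applies to the hypersurfaces of $\PP^{n+1}$ given by Theorem \ref{quadratic}.
\end{prop}

\begin{proof}
The matrix $M$ has size $rk$. Write $M=\sum_{i=0}^{n+1}x_iM_i$ with $M_i$ linear.
On the exterior algebra $\Lambda=\bigwedge\CC^{n+2}$, let $\epsilon_i$ and
$\iota_i$ be the exterior and interior multiplications for the standard basis. On
$\CC^{rk}\otimes\Lambda$ consider the linear matrix
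$$
D=\sum_ix_i\,(1\otimes\iota_i)+\sum_iM_i\otimes\epsilon_i.
$$
We have
$$
D^2=M\otimes1+\sum_{i,j}M_iM_j\otimes\epsilon_i\epsilon_j.
$$
The last sum raises the degree in $\Lambda$. So $D^2$ is block triangular, and
$\det D^2$ is a power of $f$. Now $D$ exchanges the even and the odd part of
$\CC^{rk}\otimes\Lambda$. Its block from the even to the odd part is a square linear
matrix of size $2^{n+1}rk$, whose determinant divides $\det D^2$. Since $f$ is
irreducible of degree $2k$, this determinant is a nonzero scalar multiple of
$f^{2^nr}$. The scalar is removed by rescaling a row.
\end{proof}

\begin{rmk}
The cokernel of the linear matrix above is supported on $X$, but we only know that
it is annihilated by a power of $f$. For this reason Proposition \ref{linear} does
not give an Ulrich bundle on $X$ itself. The group $E_8$ does not extend our range
of dimensions, because it has no nontrivial representation on which a root acts
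with weights in $\{-1,0,1\}$. We do not know whether there is a dimension in which
the Ulrich complexity of all smooth hypersurfaces tends to infinity with the
degree. By Theorem \ref{fivefolds}, such a dimension is at least six.
\end{rmk}

\end{document}
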